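\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\def\rr{\mathbb{R}}
\def\cc{\mathbb{C}}
\def\MM{\mathcal{M}}
\def\TT{\mathcal{T}}
\def\Conf{\mathrm{Conf}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}

\numberwithin{equation}{section}

\begin{document}

\title[A Torelli theorem for modular graph functions]{A Torelli theorem for
modular graph functions and Koba-Nielsen integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kawazumi-Zhang invariant belongs to an infinite family of integrals of the
canonical Green's function, known as modular graph functions. We prove that the
modular graph functions with six vertices determine a compact Riemann surface of
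genus at least two, up to complex conjugation. So does the on-shell eight-point
Koba-Nielsen integral. The numbers six and eight are the same for all genera, and
no surface has to be excluded. We deduce that a conjugation-invariant measure on
moduli space can be recovered from its Koba-Nielsen amplitude, and we obtain a
closed embedding of moduli space modulo conjugation in a euclidean space.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected Riemann surface of genus $h\geq 2$. Choose a basis
$\omega_1,\ldots,\omega_h$ of holomorphic differentials with
$\frac{\sqrt{-1}}{2}\int_M\omega_k\,\bar\omega_l=\delta_{kl}$. It gives the
canonical probability measure $\mu=\frac{\sqrt{-1}}{2h}\sum_k\omega_k\,\bar\omega_k$,
and with it Arakelov's Green's function $g$ on $M\times M$. The invariant
$\varphi(M)$ of N. Kawazumi \cite{kaw} and S. Zhang \cite{zh} is the integral of
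$g$ against a canonical $(2,2)$-form.

E. D'Hoker and M. Green \cite{dg} met $\varphi$ as one coefficient in the low
energy expansion of a string amplitude. The other coefficients are integrals of
products of Green's functions. We consider the simplest integrals of this kind. For
a graph $\Gamma$ without loops on the vertices $1,\ldots,n$, having $\nu_{ij}$
edges between $i$ and $j$, the \emph{modular graph function} of $\Gamma$ is
\[ D_\Gamma(M)=\int_{M^n}\prod_{i<j}g(x_i,x_j)^{\nu_{ij}}\,\mu(x_1)\cdots\mu(x_n)\,. \]
These numbers are the derivatives at $s=0$ of the \emph{Koba-Nielsen integral}
\begin{equation}\label{KN}
K_n(s;M)=\int_{M^n}\exp\Big(\sum_{i<j}s_{ij}\,g(x_i,x_j)\Big)\,\mu(x_1)\cdots\mu(x_n)\,.
\end{equation}
We write $s_{ji}=s_{ij}$, and call $s$ \emph{on-shell} if $\sum_{j\neq i}s_{ij}=0$
for every $i$. This is momentum conservation for massless particles.

Modular graph functions were introduced in \cite{dggv} in genus one and in
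\cite{dgp} in higher genus. Their degenerations have been studied in detail,
starting with R. de Jong's limit formulas for $\varphi$ in \cite{dj}; see
\cite{dgp}. Relations among them are found in \cite{ds}, a framework of
tautological forms for them is set up in \cite{djvdl}, and R. Wilms \cite{wi} has
recently bounded $\varphi$ from below linearly in $h$. Here we ask how much of $M$
these invariants retain. They are unchanged when $M$ is replaced by its complex
conjugate $\overline M$. Call $M'$ \emph{equivalent} to $M$ if it is isomorphic to
$M$ or to $\overline M$. Our main result says that nothing else is lost.

\begin{thmA}
Let $M$ and $M'$ be compact connected Riemann surfaces, each of genus at least two.
The following are equivalent:
\begin{enumerate}
\item $M'$ is isomorphic to $M$ or to $\overline M$;
\item $D_\Gamma(M)=D_\Gamma(M')$ for all graphs $\Gamma$ on six vertices;
\item $K_8(s;M)=K_8(s;M')$ for all real on-shell $s$ near $0$.
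\end{enumerate}
\end{thmA}

The two genera are not assumed to be equal. We will in fact show that the
Koba-Nielsen integrals of inequivalent surfaces are linearly independent, even when
arbitrary bounded weights are inserted in (\ref{KN}), provided the weighted
integrals are non-zero (Corollary \ref{indep}).

The closest earlier result known to us is M. Gromov's reconstruction theorem
\cite[Chapter $3\frac12$]{gr}. It recovers a metric measure space from the laws of
the distance matrices of $n$ random points, taken for \emph{all} $n$. In Theorem A
a fixed small $n$ suffices for all surfaces of all genera, and the conclusion
concerns the complex structure.

In string theory the integral (\ref{KN}) is subsequently integrated over moduli
space. With enough points, this step loses no information either. Let $\MM_h^+$ be
the space of equivalence classes of surfaces of genus $h$, that is, the quotient of
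the coarse moduli space by complex conjugation.

\begin{thmB}
Let $h\geq2$ and $n=8(6h-5)$. A finite complex Borel measure $\nu$ on $\MM_h^+$ is
determined by the function
\[ s\longmapsto\int_{\MM_h^+}K_n(\sqrt{-1}\,s;M)\,d\nu(M) \]
on the space of real on-shell $s$.
\end{thmB}

In a fixed genus, finitely many numbers are enough to identify a surface.

\begin{thmC}
Let $h\geq2$ and $m=12h-11$. For almost all
$s^{(1)},\ldots,s^{(m)}\in(2,\infty)^{15}$ the map
\[ \MM_h^+\longrightarrow\rr^{m+1}\,,\qquad
M\longmapsto\big(\varphi(M),K_6(s^{(1)};M),\ldots,K_6(s^{(m)};M)\big) \]
is a homeomorphism onto a closed subset.
\end{thmC}

We should say what is not proved. The central arithmetic problem about $\varphi$ is
Zhang's conjectured lower bound for the self-intersection of the dualizing sheaf
\cite[Conjecture 1.4.1]{zh}, and our results do not settle it. We do not know
whether Theorem A holds with fewer points. Six and eight are the limits of our
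method, since they are the smallest $n$ for which there are more than $2n$
independent variables $s_{ij}$. Finally, we give no bound on the number of edges
needed in (2).

The main step of the proof is a rigidity statement: five general points of $M$
cannot be moved without changing one of the ten numbers $g(x_i,x_j)$. The point of
view is that of the rigidity theory of frameworks \cite{asro}. We must show that a
transcendental determinant is non-zero for every surface. To do so we treat
holomorphic and antiholomorphic variables as independent, as E. Calabi does in
\cite{ca}, and move only the latter around loops on $M$. The leading term of the
resulting monodromy is a determinant in elementary linear algebra. The deduction of
Theorem C uses a dimension count that we take from E. Sontag \cite{so}.

The paper is organized as follows. Section \ref{prelim} fixes notation. Section
\ref{rigid} proves the rigidity statement and its on-shell variant. In Section
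\ref{local} we recover a surface from a germ of its Green's function. Theorem A is
proved in Section \ref{torelli}, and Theorems B and C in Section \ref{moduli}.

\section{Preliminaries}\label{prelim}

All surfaces are compact, connected and of genus at least two. Objects attached to
a second surface $M'$ carry a prime.

The Green's function is characterized by
$\partial_y\bar\partial_y\,g(x,y)=\pi\sqrt{-1}\,(\mu(y)-\delta_x)$ and
$\int_Mg(x,y)\mu(y)=0$. It is symmetric and bounded above. In a coordinate chart
the function $g(z,w)-\log|z-w|$ is $C^\infty$. Let $z,w$ be local coordinates for
the two variables, and write $\omega_k=\omega_k(z)\,dz$. By
\cite[Proposition 3.1]{ar} (see \cite[Section 2]{wi} for our normalization), off
the diagonal we have
\begin{equation}\label{second}
g_{z\bar z}=-\frac{\pi}{2h}\sum_{k=1}^h|\omega_k(z)|^2\,,\qquad
g_{z\bar w}=\frac{\pi}{2}\sum_{k=1}^h\omega_k(z)\,\overline{\omega_k(w)}\,.
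\end{equation}
In particular $g_{z\bar z}+g_{w\bar w}$ is real analytic. By elliptic regularity
$g$ is real analytic off the diagonal.

For $n\geq3$ let $V_n$ be the space of real vectors $(e_{ij})$ indexed by the
unordered pairs of distinct elements of $\{1,\ldots,n\}$. Let $L_n\subset V_n$ be
the $n$-dimensional subspace of vectors of the form $(\lambda_i+\lambda_j)$. The
real on-shell $s$ form the dual of $V_n/L_n$. We treat two cases in parallel:
\[ \text{\emph{off-shell:}}\ \ W_n=V_n\,,\ N=6\,;\qquad
\text{\emph{on-shell:}}\ \ W_n=V_n/L_n\,,\ N=8\,. \]
In both cases
\begin{equation}\label{square}
\dim W_{N-1}=2(N-1)\,,
\end{equation}
and omitting an index defines a linear map $W_N\to W_{N-1}$.

Let $\Conf_n(M)\subset M^n$ be the connected manifold of $n$-tuples of distinct
points. We have a real analytic map
\[ G_n\colon\Conf_n(M)\to W_n\,,\qquad x\mapsto\big(g(x_i,x_j)\big)\,. \]
Let $I(M)\subset W_N$ be the image of $G_N$. It is $\sigma$-compact, hence a Borel
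set. Let $m_M=(G_N)_*\mu^N$. This is a probability measure carried by $I(M)$.

The function $e^{-cg}$ is integrable for $c<2$. By H\"older's inequality the
integral (\ref{KN}) converges and is holomorphic on the domain
$\re s_{ij}>-2/\binom n2$. For $s$ in the dual of $W_N$, the function
$K_N(\sqrt{-1}\,s;M)$ is the Fourier transform of $m_M$. Thus the germ at $0$ of
$K_N(\,\cdot\,;M)$ on the dual of $W_N$ determines $m_M$.

In Section \ref{moduli} we let $M$ vary over the Teichm\"uller space $\TT_h$, of
real dimension $6h-6$. We use three known facts.

(i) The form $\mu$ and the function $e^{2g}$ depend in a $C^\infty$ way on the
points and the moduli, and $\varphi$ is continuous; see \cite{djvdl,kaw}.

(ii) Let $E$ be the prime form, $v$ the vector of normalized differentials and
$\Omega$ the period matrix. Locally we have
\[ g(x,y)=\log|E(x,y)|-\pi\;{}^t\Big(\im\!\int_y^xv\Big)(\im\Omega)^{-1}
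\Big(\im\!\int_y^xv\Big)+\lambda(x)+\lambda(y) \]
for some function $\lambda$; see \cite{fay,we}. As $E$, $v$ and $\Omega$ are
holomorphic in the moduli, the on-shell map $G_n$ is real analytic in the points
and the moduli jointly.

(iii) The function $\varphi$ tends to $+\infty$ along the boundary of the
Deligne-Mumford compactification, so it is proper on $\MM_h^+$. This is proved in
\cite[Section 3]{yu}. For degenerations with a single node it can be read off from
the limit formulas of \cite{dj}.

\section{Rigidity of general configurations}\label{rigid}

\begin{thm}\label{rigidity}
In both cases, the differential of $G_{N-1}$ is invertible outside a proper real
analytic subset of $\Conf_{N-1}(M)$.
\end{thm}

Put $n=N-1$ in this section, so that $n=5$ or $n=7$. To an array
$b=(b_{ij})_{i\neq j}$ of complex numbers, not necessarily symmetric, we attach the
real linear map
\[ T_b\colon\cc^n\to W_n\,,\qquad v\mapsto\big(\re(b_{ij}v_i+b_{ji}v_j)\big)\,. \]
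For two arrays $b,b'$ consider the complex linear map
$\cc^n\times\cc^n\to W_n\otimes\cc$ given by
\[ (v,v')\mapsto\big(b_{ij}v_i+b_{ji}v_j+b'_{ij}v'_i+b'_{ji}v'_j\big)\,. \]
By (\ref{square}) it has a determinant $J(b,b')$ with respect to fixed bases. This
is a polynomial, homogeneous of degree $n$ in $b$ and of degree $n$ in $b'$. By
complexifying $T_b$ we see that $T_b$ is injective if and only if
$J(b,\bar b)\neq0$.

\begin{prop}\label{monodromy}
Suppose that the differential of $G_n$ is nowhere invertible. Put $c=1/h$. Then for
all $t_1,\ldots,t_n,t'_1,\ldots,t'_n\in\cc$, the map $T_b$ attached to the array
\begin{equation}\label{model}
b_{ij}=t_j-c\,t_i\quad(i\leq4)\,,\qquad b_{ij}=t'_j-c\,t'_i\quad(i\geq5)
\end{equation}
fails to be injective.
\end{prop}

\begin{proof}
Let $\widetilde M$ be the universal cover of $M$, with deck group $\Pi$. Let
$u\colon\widetilde M\to\cc^h$ be a primitive of $(\omega_1,\ldots,\omega_h)$. Away
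from the zeros of $\omega_1$ put
\[ f=\frac\pi2\Big(\frac{\omega_1}{\omega_1},\ldots,\frac{\omega_h}{\omega_1}\Big)\,,
\qquad\alpha(x,y)=\frac{\partial_xg(x,y)}{\omega_1(x)}\,. \]
A dot will denote the standard bilinear form on $\cc^h$. By (\ref{second}) the
function
\[ a(x,y)=\alpha(x,y)-f(x)\cdot\overline{\big(u(y)-c\,u(x)\big)} \]
is holomorphic on its domain in $\widetilde M\times\widetilde M$.

Let $Y\subset\widetilde M^n$ consist of the tuples whose images in $M$ are distinct
and are not zeros of $\omega_1$. It is the complement of a complex hypersurface, so
it is connected. It is stable under $\Pi^n$. For $x,\xi\in Y$ define an array
$A(x,\xi)$ by
\[ A_{ij}(x,\xi)=a(x_i,x_j)+f(x_i)\cdot\overline{\big(u(\xi_j)-c\,u(\xi_i)\big)}\,. \]
It is holomorphic in $x$ and antiholomorphic in $\xi$, and
$A_{ij}(x,x)=\alpha(x_i,x_j)$.

A function on $Y\times Y$ which is holomorphic in $x$, antiholomorphic in $\xi$ and
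zero for $\xi=x$ vanishes identically. We apply this twice. First, $\alpha$ comes
from $M\times M$, so
\begin{equation}\label{invariance}
A(\gamma x,\gamma\xi)=A(x,\xi)\qquad\text{for all }\gamma\in\Pi^n\,.
\end{equation}
Second, describe a tangent vector at $x_i$ by the value $v_i$ of $\omega_1$ on it.
The differential of $G_n$ is then $2\,T_{A(x,x)}$. By hypothesis
$J(A(x,x),\overline{A(x,x)})=0$ on $Y$, so
\begin{equation}\label{polarized}
J\big(A(x,\xi),\overline{A(\xi,x)}\big)=0\qquad\text{for all }x,\xi\in Y\,.
\end{equation}

Take $\gamma=(\gamma_1,\ldots,\gamma_n)\in\Pi^n$, and let $p_i=u\circ\gamma_i-u$ be
the period vector of $\gamma_i$. Put
\begin{equation}\label{periods}
b_{ij}=f(x_i)\cdot\overline{(p_j-c\,p_i)}\,.
\end{equation}
For an integer $k$, the definition of $A$ and (\ref{invariance}) give
\[ A(x,\gamma^kx)=A(x,x)+kb\,,\qquad A(\gamma^kx,x)=A(x,\gamma^{-k}x)=A(x,x)-kb\,. \]
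Substituting $\xi=\gamma^kx$ in (\ref{polarized}) we find
\[ J\big(A(x,x)+kb,\ \overline{A(x,x)}-k\bar b\big)=0 \]
for all integers $k$. The coefficient of $k^{2n}$ is $(-1)^nJ(b,\bar b)$. Hence
$J(b,\bar b)=0$.

The period vectors form a full lattice in $\cc^h$, and $J(b,\bar b)$ is a polynomial
in the real coordinates of the $p_i$. So $J(b,\bar b)=0$ for the array
(\ref{periods}) with arbitrary $p_i\in\cc^h$. By continuity this persists when some
of the $x_i$ coincide.

As $h\geq2$, there are points $P,Q$ with $f(P),f(Q)$ linearly independent. Take
$x_i=P$ for $i\leq4$ and $x_i=Q$ for $i\geq5$. The numbers $t_j=f(P)\cdot\bar p_j$
and $t'_j=f(Q)\cdot\bar p_j$ can be prescribed arbitrarily, and (\ref{periods})
becomes (\ref{model}).
\end{proof}

We now exhibit arrays of the form (\ref{model}) with $T_b$ injective. Identify
$\cc$ with $\rr^2$ and put $w_i=\bar v_i$. Then $\re(b_{ij}v_i)$ is the euclidean
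inner product $\langle b_{ij},w_i\rangle$.

\begin{lem}\label{five}
In the off-shell case, some array of the form (\ref{model}) has $T_b$ injective.
\end{lem}

\begin{proof}
Take
\begin{gather*}
t_1=(1,0)\,,\quad t_2=t_5=(0,1)\,,\quad t_3=(1,1)\,,\quad t_4=0\,,\\
t'_2=(1,0)\,,\quad t'_3=(0,1)\,,\quad t'_1=t'_4=t'_5=0\,.
\end{gather*}
Write $w_i=(\xi_i,\eta_i)$. The equations
$\langle b_{ij},w_i\rangle+\langle b_{ji},w_j\rangle=0$, labelled by $ij$, are
\[ \begin{array}{llll}
14: & \xi_4=c\,\xi_1\,, & 12: & \eta_1-c\,\xi_1+\xi_2-c\,\eta_2=0\,,\\
24: & \eta_4=c\,\eta_2\,, & 13: & (1-c)\xi_1+\eta_1+(1-c)\xi_3-c\,\eta_3=0\,,\\
34: & \xi_4+\eta_4=c(\xi_3+\eta_3)\,, & 23: & \xi_2+(1-c)\eta_2-c\,\xi_3+(1-c)\eta_3=0\,,\\
45: & \eta_4=0\,, & 25: & (1-c)\eta_2+\xi_5=0\,,\\
15: & \eta_1=c\,\xi_1\,, & 35: & -c\,\xi_3+(1-c)\eta_3+\eta_5=0\,.
\end{array} \]
Recall that $0<c<1$. Equations $45$ and $24$ give $\eta_2=0$, and then $15$ and $12$
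give $\xi_2=0$. Equations $14$ and $34$ give $\xi_3+\eta_3=\xi_1$. The sum of $13$
and $23$ now reads $2(1-c)\xi_1=0$. So $w_1=w_2=w_4=0$ and $\xi_3=-\eta_3$. Equation
$23$ gives $w_3=0$, and $25$ and $35$ give $w_5=0$.
\end{proof}

\begin{lem}\label{seven}
In the on-shell case, some array of the form (\ref{model}) has $T_b$ injective.
\end{lem}

\begin{proof}
Write $t^{(i)}_j=t_j$ for $i\leq4$ and $t^{(i)}_j=t'_j$ for $i\geq5$. An element of
the kernel of $T_b$ satisfies
$\langle b_{ij},w_i\rangle+\langle b_{ji},w_j\rangle=\lambda_i+\lambda_j$ for some
real $\lambda_i$. In terms of the affine functions
$\ell_i(t)=\langle t-c\,t_i^{(i)},w_i\rangle-\lambda_i$ on the plane, this says
\begin{equation}\label{affine}
\ell_i\big(t^{(i)}_j\big)+\ell_j\big(t^{(j)}_i\big)=0\qquad(1\leq i<j\leq7)\,.
\end{equation}
It is enough to choose the $t_j,t'_j$ so that these $21$ equations in $21$ unknowns
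force all $\ell_i$ to vanish.

Identify the plane with the set of vectors in $\rr^3$ of coordinate sum $1$. The
$\ell_i$ become linear forms, and (\ref{affine}) makes sense for arbitrary
$t_j,t'_j\in\rr^3$. Multiplying each triple $(t_j,t'_j,\ell_j)$ by a scalar
$r_j\neq0$ multiplies equation $ij$ by $r_ir_j$. So it suffices to find a
non-singular system in which, for each $j$, the vectors $t_j$ and $t'_j$ have the
same non-zero coordinate sum. Non-singularity is an open condition, so we may also
allow this common sum to be zero.

With $e_1,e_2,e_3$ the standard basis, take $t_{4+k}=t'_{4+k}=e_k$ for $k=1,2,3$, and
\[ t_1=t'_1=e_2\,,\quad t_2=t'_2=e_2-e_3\,,\quad t_3=e_1\,,\quad
t'_3=2e_3-e_1\,,\quad t_4=-t'_4=e_1-e_2\,. \]
Define a bilinear form $X$ by $X(\,\cdot\,,e_k)=-\ell_{4+k}$, and put
$X_{kl}=X(e_k,e_l)$. The equations with $5\leq i<j$ say that $X_{kl}=-X_{lk}$ for
$k\neq l$. Those with $i\leq4<j$ say that $\ell_i=X(t'_i,\,\cdot\,)$ for $i\leq4$.
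The remaining six become $X(t'_i,t_j)+X(t'_j,t_i)=0$. Up to a factor $\pm2$ they are
\[ \begin{array}{llll}
12: & X_{22}=0\,, & \quad 24: & X_{13}-X_{12}-X_{23}=0\,,\\
14: & X_{12}=0\,, & \quad 34: & X_{11}+X_{13}-X_{23}=0\,,\\
13: & X_{12}+X_{23}=0\,, & \quad 23: & X_{33}+X_{12}+X_{23}-X_{13}=0\,.
\end{array} \]
Hence $X=0$, and all $\ell_i$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
By Proposition \ref{monodromy} and Lemmas \ref{five} and \ref{seven}, the Jacobian
determinant of $G_{N-1}$ is not identically zero. It is real analytic, and the
theorem follows.
\end{proof}

\section{Recovering a surface from a germ of its Green's function}\label{local}

\begin{prop}\label{germ}
Let $U_1,U_2\subset M$ be disjoint coordinate disks, and let
$\psi_i\colon U_i\to M'$ be diffeomorphisms onto disjoint open subsets. Suppose that
\begin{equation}\label{match}
g'(\psi_1(x),\psi_2(y))=g(x,y)+F_1(x)+F_2(y)
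\end{equation}
on $U_1\times U_2$, with $F_1,F_2$ of class $C^\infty$. Then $M'$ is equivalent
to $M$.
\end{prop}

\begin{proof}
We first show that $\psi_1$ is conformal. Fix $x_0\in U_1$ and a coordinate $z$
centered at $x_0$. For a real function $F$ near $x_0$, let $\ell(F)$ be the value at
$\psi_1(x_0)$ of the Laplacian of $F\circ\psi_1^{-1}$, taken in a holomorphic
coordinate on $M'$. This functional depends only on the $2$-jet of $F$ and kills
constants. Therefore
\[ \ell(F)=r\,F_{z\bar z}(x_0)+\re\big(a\,F_{zz}(x_0)+b\,F_z(x_0)\big) \]
for some $r\in\rr$ and $a,b\in\cc$.

For $y,y_0\in U_2$ the function $F=g(\,\cdot\,,y)-g(\,\cdot\,,y_0)$ is harmonic on
$U_1$. By (\ref{match}) the function $F\circ\psi_1^{-1}$ is harmonic as well, so
$\ell(F)=0$. It follows that
\[ y\mapsto\re\big(a\,g_{zz}(x_0,y)+b\,g_z(x_0,y)\big) \]
is constant on $U_2$. By analyticity it is constant on $M\setminus\{x_0\}$. Near
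$x_0$ it equals $-\frac12\re(aw^{-2}+bw^{-1})+O(1)$, where $w=z(y)$. Hence $a=b=0$.
So the two Laplacians are proportional at $x_0$, which means that the differential
of $\psi_1$ at $x_0$ is conformal. As $U_1$ is connected, $\psi_1$ is holomorphic or
antiholomorphic. The same holds for $\psi_2$. After replacing $M'$ by its conjugate
if necessary, we may assume that $\psi_1$ is holomorphic.

Let $H$ and $H'$ be the spaces of holomorphic differentials on $M$ and $M'$. Suppose
that $\psi_2$ is antiholomorphic. Apply $\partial_z\partial_w$ to (\ref{match}) and
use (\ref{second}) on $M'$. We find that the differentials
$g_{zw}(\,\cdot\,,y)\,dz$ with $y\in U_2$, restricted to $U_1$, all lie in the finite
dimensional space $\psi_1^*H'$. But each of them is analytic on $M\setminus\{y\}$
and has a double pole at $y$. By analytic continuation their restrictions to $U_1$
are linearly independent, a contradiction.

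So $\psi_2$ is holomorphic. Applying $\partial_z\partial_{\bar w}$ to (\ref{match})
now gives
\[ \sum_{k=1}^h\omega_k(x)\,\overline{\omega_k(y)}
=\sum_{l=1}^{h'}\psi_1^*\omega'_l(x)\,\overline{\psi_2^*\omega'_l(y)}\,. \]
As $y$ runs through $U_2$, the left hand sides span $H|_{U_1}$ and the right hand
sides span $\psi_1^*H'$. Thus
\begin{equation}\label{forms}
\psi_1^*H'=H|_{U_1}\,.
\end{equation}

Finally, the function field $\cc(M)$ is generated by the functions $\omega/\eta$ and
$d(\omega/\eta)/\eta$ with $\omega,\eta\in H$ and $\eta\neq0$. Indeed, if $M$ is not
hyperelliptic the quotients $\omega/\eta$ already generate it. If $M$ is
hyperelliptic they generate the fixed field of the hyperelliptic involution, which
has index two, while $d(\omega_2/\omega_1)/\omega_1$ is non-zero and anti-invariant.
The same description applies to $\cc(M')$. By (\ref{forms}) the fields
$\psi_1^*\cc(M')$ and $\cc(M)$ coincide inside the field of meromorphic functions on
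$U_1$. Hence $M'$ is isomorphic to $M$.
\end{proof}

\section{The Torelli theorem}\label{torelli}

Fix a euclidean norm on $W_N$, and let $\mathcal H$ be the $2N$-dimensional
Hausdorff measure on $W_N$.

\begin{thm}\label{singular}
In both cases, if $M$ and $M'$ are not equivalent then $m_M(I(M'))=0$.
\end{thm}

\begin{proof}
Call $x\in\Conf_N(M)$ \emph{good} if the differential of $G_{N-1}$ is invertible at
each of the $N$ tuples obtained from $x$ by omitting one point. By Theorem
\ref{rigidity} the good tuples form an open set of full measure. On this set $G_N$
is an immersion. It follows that $m_M$ is absolutely continuous with respect to
$\mathcal H$. As $G_N$ is locally Lipschitz, the image of the set of tuples that are
not good is $\mathcal H$-null. The same remarks apply to $M'$.

Suppose that $m_M(I(M'))>0$. Then $\mathcal H(I(M)\cap I(M'))>0$. Cover the two good
sets by countably many open sets $U$ and $U'$ which $G_N$ and $G'_N$ embed as real
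analytic submanifolds $\Sigma$ and $\Sigma'$ of $W_N$. We can arrange that each
$\Sigma'$ is the zero set of finitely many real analytic functions on an open set
$O'\subset W_N$. For some pair $U,U'$, a connected component of $\Sigma\cap O'$ meets
$\Sigma'$ in a set of positive measure. The functions defining $\Sigma'$ then vanish
on this whole component, so it is contained in $\Sigma'$.

We obtain a local diffeomorphism
\[ \Psi=(\Psi_1,\ldots,\Psi_N)=(G'_N|_{U'})^{-1}\circ G_N \]
on an open subset of $U$. We shrink its domain to a product
$U_1\times\cdots\times U_N$ of small disjoint disks.

Fix $k$, and indicate omission of the $k$-th entry by a subscript $\hat k$. We have
\[ G'_{N-1}\big(\Psi(x)_{\hat k}\big)=G_{N-1}(x_{\hat k})\,. \]
The right hand side does not depend on $x_k$. The differential of $G'_{N-1}$ at
$\Psi(x)_{\hat k}$ is invertible, because $\Psi(x)$ is good. So $\Psi_i$ does not
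depend on $x_k$ for $i\neq k$. As $k$ is arbitrary, $\Psi_i(x)=\psi_i(x_i)$ for
local diffeomorphisms $\psi_i\colon U_i\to M'$. After shrinking the disks these are
embeddings, and their images are disjoint.

Put $e_{ij}(x_i,x_j)=g'(\psi_i(x_i),\psi_j(x_j))-g(x_i,x_j)$. The vector $(e_{ij})$
is zero in $W_N$, so in either case it lies in $L_N$. Hence
$e_{12}=e_{13}+e_{24}-e_{34}$. On fixing $x_3$ and $x_4$ this is an identity of the
form (\ref{match}). By Proposition \ref{germ} the surfaces are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem A]
The measure $\mu$ and the function $g$ are preserved by holomorphic and
antiholomorphic isomorphisms. So (1) implies (2) and (3). Conversely, by Section
\ref{prelim}, condition (2) gives $m_M=m_{M'}$ in the off-shell case, and condition
(3) gives $m_M=m_{M'}$ in the on-shell case. Then $m_M(I(M'))=1$, and Theorem
\ref{singular} gives (1).
\end{proof}

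The particular measure $\mu^N$ plays no role. For a bounded measurable function
$\rho\colon M^N\to\cc$, let $K_N(s;M,\rho)$ be the integral (\ref{KN}) with the
factor $\rho$ inserted. We view it as a germ at $0$ of a function on the dual
of $W_N$.

\begin{cor}\label{indep}
Let $M_1,\ldots,M_r$ be pairwise inequivalent, and let $\rho_k$ be a bounded
measurable function on $M_k^N$. If $\sum_kK_N(\,\cdot\,;M_k,\rho_k)=0$, then every
term of this sum is zero.
\end{cor}

\begin{proof}
Let $\sigma_k$ be the image in $W_N$ of the complex measure $\rho_k\mu^N$ on $M_k^N$.
By analytic continuation and Fourier uniqueness, $\sum_k\sigma_k=0$. The measure
$\sigma_k$ is carried by $I(M_k)$. By Theorem \ref{singular} the other $\sigma_l$
restrict to zero on this set. Hence $\sigma_k=0$.
\end{proof}

\section{Applications to moduli space}\label{moduli}

For Theorem B we work in the on-shell case, with $m=6h-5$. For a compact set
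$C\subset\MM_h^+$ put
\[ Z_C=\bigcup_{M'\in C}I(M')^m\subset W_8^m\,. \]
This is a continuous image of a $\sigma$-compact space, hence a Borel set.

\begin{prop}\label{blocks}
For $M\in\MM_h^+$, the measure $m_M^{\otimes m}(Z_C)$ is $1$ if $M\in C$, and $0$
otherwise.
\end{prop}

\begin{proof}
The first assertion is clear. Let $M\notin C$, and let $\TT'\subset\TT_h$ be the open
set of surfaces not equivalent to $M$. Let $\mathcal Y\to\TT'$ be the family with
fiber $\Conf_8(M')^m$ over $M'$. Consider
\[ \mathcal Z=\{(x,y)\in\Conf_8(M)^m\times\mathcal Y:\
G_8(x^k)=G'_8(y^k)\text{ for }k=1,\ldots,m\}\,. \]
It suffices to show that the projection of $\mathcal Z$ to $\Conf_8(M)^m$ has measure
zero.

By fact (ii) the set $\mathcal Z$ is real analytic, so it is a countable union of
submanifolds. Suppose that its projection is not a null set. By Sard's theorem the
projection is a submersion at some point of one of these submanifolds. It therefore
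has a smooth section over an open subset $O$ of $\Conf_8(M)^m$. Composing with
$\mathcal Y\to\TT'$ gives a smooth map $O\to\TT'$. After shrinking $O$ this map has
constant rank. Let $F$ be a non-empty fiber, lying over $M'$ say. It is a
submanifold of codimension at most $6h-6$.

Each of the $m$ projections $F\to\Conf_8(M)$ takes values in $G_8^{-1}(I(M'))$. This
is a null set by Theorem \ref{singular}, so none of the projections is a submersion
at any point. A tangent space of $F$ is therefore contained in a product of $m$
hyperplanes. So $F$ has codimension at least $m=6h-5$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
By linearity we may assume that the given function vanishes. Divide the $n=8m$
points into $m$ blocks of eight. Take $s$ to be zero between different blocks, and
equal to an on-shell $s^{(k)}$ on the $k$-th block. Then $s$ is on-shell, and
\[ K_n(\sqrt{-1}\,s;M)=\prod_{k=1}^mK_8(\sqrt{-1}\,s^{(k)};M) \]
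is the Fourier transform of $m_M^{\otimes m}$. These measures depend weakly
continuously on $M$, so $\sigma=\int m_M^{\otimes m}\,d\nu(M)$ is a well-defined
finite measure on $W_8^m$. Its Fourier transform vanishes, so $\sigma=0$. By
Proposition \ref{blocks} we have $\nu(C)=\sigma(Z_C)=0$ for every compact $C$. Hence
$\nu=0$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Now $m=12h-11$. Put $S=(2,\infty)^{15}$. For each $k\geq0$ the function
$t^{s/2}(\log t)^k$ is of class $C^1$ on $[0,\infty)\times(2,\infty)$. By fact (i),
applied with $t=e^{2g}$, the function $K_6$ and all its derivatives in $s$ are of
class $C^1$ on $S\times\TT_h$.

Let $P\subset\TT_h\times\TT_h$ be the open set of pairs of inequivalent surfaces. It
has dimension $m-1$. For $p=(M,M')\in P$ put
\[ R(p,s)=K_6(s;M)-K_6(s;M')\,. \]
This is analytic in $s$. By Theorem A and analytic continuation, it is not
identically zero on $S$ for any $p$. So at each zero of $R$ there are a multi-index
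$\beta$ and a pair $e$ with $\partial_s^\beta R=0$ and
$\partial_{s_e}\partial_s^\beta R\neq0$. It follows that the set
\[ \{(p,s^{(1)},\ldots,s^{(m)})\in P\times S^m:\ R(p,s^{(k)})=0\text{ for all }k\} \]
is covered by the countably many sets
\[ \{\partial_s^{\beta_k}R(p,s^{(k)})=0\,,\quad
\partial_{s_{e_k}}\partial_s^{\beta_k}R(p,s^{(k)})\neq0\quad\text{for all }k\}\,. \]
Each of these is a $C^1$ submanifold of codimension $m$, hence of dimension $15m-1$.
Its projection to $S^m$ is a null set.

Outside the union of these projections, the functions $K_6(s^{(k)};\,\cdot\,)$
separate the points of $\MM_h^+$. The map in the theorem is then continuous and
injective, and it is proper by fact (iii). It is therefore a closed embedding.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ar} S. Ju. Arakelov, \emph{Intersection theory of divisors on an arithmetic
surface}. Math. USSR Izv. 8 (1974), 1167--1180.

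\bibitem{asro} L. Asimow, B. Roth, \emph{The rigidity of graphs}. Trans. Amer. Math.
Soc. 245 (1978), 279--289.

\bibitem{ca} E. Calabi, \emph{Isometric imbedding of complex manifolds}. Ann. of
Math. 58 (1953), 1--23.

\bibitem{dg} E. D'Hoker, M. B. Green, \emph{Zhang-Kawazumi invariants and superstring
amplitudes}. J. Number Theory 144 (2014), 111--150.

\bibitem{dggv} E. D'Hoker, M. B. Green, \"O. G\"urdo\u{g}an, P. Vanhove,
\emph{Modular graph functions}. arXiv:1512.06779.

\bibitem{dgp} E. D'Hoker, M. B. Green, B. Pioline, \emph{Higher genus modular graph
functions, string invariants, and their exact asymptotics}. arXiv:1712.06135.

\bibitem{ds} E. D'Hoker, O. Schlotterer, \emph{Identities among higher genus modular
graph tensors}. arXiv:2010.00924.

\bibitem{fay} J. Fay, \emph{Theta functions on Riemann surfaces}. Lecture Notes in
Mathematics 352, Springer, 1973.

\bibitem{gr} M. Gromov, \emph{Metric structures for Riemannian and non-Riemannian
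spaces}. Progress in Mathematics 152, Birkh\"auser, 1999.

\bibitem{dj} R. de Jong, \emph{Asymptotic behavior of the Kawazumi-Zhang invariant
for degenerating Riemann surfaces}. arXiv:1207.2353.

\bibitem{djvdl} R. de Jong, S. van der Lugt, \emph{Rings of tautological forms on
moduli spaces of curves}. arXiv:2207.05428.

\bibitem{kaw} N. Kawazumi, \emph{Johnson's homomorphisms and the Arakelov-Green
function}. arXiv:0801.4218.

\bibitem{so} E. D. Sontag, \emph{For differential equations with $r$ parameters,
$2r+1$ experiments are enough for identification}. J. Nonlinear Sci. 12 (2002),
553--583.

\bibitem{we} R. Wentworth, \emph{The asymptotics of the Arakelov-Green's function and
Faltings' delta invariant}. Comm. Math. Phys. 137 (1991), 427--459.

\bibitem{wi} R. Wilms, \emph{A uniform lower bound for the Zhang-Kawazumi invariant
and applications to the Bogomolov conjecture}. arXiv:2609.35736.

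\bibitem{yu} X. Yuan, \emph{Arithmetic bigness and a uniform Bogomolov-type result}.
arXiv:2108.05625.

\bibitem{zh} S. Zhang, \emph{Gross-Schoen cycles and dualising sheaves}. Invent.
Math. 179 (2010), 1--73.

\end{thebibliography}

\end{document}
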